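\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\cut}{\texttt{cut}}
\newcommand{\eval}{\texttt{eval}}
\newcommand{\Peel}{\textsc{Peel}}

\title{A Short Proof of Bounded Locally Envy-Free\\ Cake Cutting on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of a \emph{cake} $[0,1]$ among $n$ agents who sit on the vertices of a tree. An allocation is \emph{locally envy-free} if nobody prefers a neighbor's share to her own. Ghalme, Huang, Machino and Rathi proved that such an allocation of the whole cake can be found with $n^{(1+o(1))n}$ Robertson--Webb queries.

We prove this theorem by a one-page induction, with the explicit bound $n^{n+1}$. The protocol runs a fixed number of trimming rounds, lets one agent cut what is left, and only then decides which pieces belong together. Its correctness rests on one averaging step and the inequality $\lceil x\rceil<x+1$. A variant uses at most $(2n)^{d+1}$ queries on trees of depth $d$, which lowers the same authors' bound for depth two from $O(n^4\log n)$ to $O(n^3)$.
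\end{abstract}

\section{Introduction}

Cake cutting, which goes back to Steinhaus \cite{Ste48}, is the standard model for sharing a divisible resource among people who value its parts differently. The resource is the interval $[0,1]$, each of $n$ agents has her own valuation, and a protocol learns about the valuations by asking queries. An allocation is \emph{envy-free} if every agent likes her share at least as much as every other share. It is fairly easy to avoid envy while some cake stays unallocated. The difficulty lies in handing out the last part within a bounded number of queries.

Abebe, Kleinberg and Parkes \cite{AKP17} and Bei, Qiao and Zhang \cite{BQZ17} proposed placing the agents on a graph and forbidding envy only along its edges. Bei et al.\ \cite{BSW20} pointed out that no simple discrete and bounded protocol was known even for trees. Ghalme, Huang, Machino and Rathi \cite{GHMR22} then gave a protocol for trees with $n^{(1+o(1))n}$ queries. The purpose of this work is to give a simpler proof of their theorem.

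\subsection{Our Results and Techniques}

\begin{itemize}
\item \emph{Local envy-freeness on a \textsc{Tree}:} We find a locally envy-free allocation on any tree, and in particular on a line, with fewer than $n^{n+1}$ queries (Theorem~\ref{thm:tree}).

The outer structure comes from \cite{GHMR22}. A parent temporarily holds the shares of her child's subtree, say $m$ of them. The child selects $m$ bundles and trims them to equal value, and the trimmings are divided again. In \cite{GHMR22} each trimmed bundle is placed at once, and the rounds continue until the parent \emph{dominates} all $m$ shares, meaning that she could watch any one of them receive the entire residue without envy. The analysis shows that the residue decays geometrically and that the parent's advantages are monotone. A separate equalizing procedure ends the loop, and a three-part invariant on ``storage'' sets carries the induction.

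Our new step is to cut the last residue \emph{before} placing the trimmed bundles. If the parent values that residue at $\rho$, then every earlier round contains a bundle that she finds too small by at least $\rho/m$. The child cuts the residue into $m$ parts, and we match each part with just enough of these bundles to offset it. Rounding up wastes less than one bundle per part, so $2m-1$ rounds suffice. This removes the domination condition, the decay and monotonicity claims, and the equalizing procedure. Deleting one leaf at a time also reduces the invariant to a single inequality.

\item \emph{Polynomial query complexity for shallow trees:} Deleting a whole level of leaves at a time gives $(2n)^{d+1}$ queries for depth $d$ (Theorem~\ref{thm:depth}). The case $d=2$ implies both of the polynomial bounds in \cite{GHMR22}. This extension is not used in the proof of Theorem~\ref{thm:tree}.
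\end{itemize}

\subsection{Related Literature}

Offsetting a residue against the advantage gained from a trimmed piece is the idea of the Selfridge--Conway protocol (see \cite{RW98}), and was developed by Brams and Taylor \cite{BT95}. Aziz and Mackenzie \cite{AM16a,AM16b} obtained the first bounded protocols for four and for $n$ agents. They also reassign pieces from earlier rounds to spread an advantage, and give the residue to a subset of the agents. Our last step is a simple relative of these two devices. On trees, handing each agent as many pieces as her subtree has vertices appears in the moving-knife protocol of \cite{BQZ17}. Bei et al.\ \cite[Section 4]{BSW20} combine it with trimming to obtain a partial allocation.

An envy-free allocation is locally envy-free on every graph, so recent work on the unrestricted problem is also relevant. The elementary protocol of Psomas \cite{Pso26} has the bound $2\cdot32^n n^7(n!)^2=n^{(2+o(1))n}$, which does not reach the exponent of \cite{GHMR22}. Ye and Bai \cite{YB26} use $n^{O(1)}2^n$ queries, Aziz \cite{Azi26} uses $O(n^6\log n)$, and randomized protocols with polynomial expected cost appear in \cite{MS26,FH26}. The bounds of \cite{YB26,Azi26} imply the theorem for trees, and on deep trees they are much better than ours. Their proofs are considerably longer. Like \cite{Pso26}, they need a trimming subroutine that satisfies all $n$ agents at once, a way to create new dominations, and a way to restore exact envy-freeness by adding and trimming residue. We need none of these, and our proofs invoke no earlier result on cake cutting.

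\section{The Setting}\label{sec:setting}

The agents are $[n]=\{1,\dots,n\}$, and they form the vertices of a tree $G$. A \emph{piece} is a finite, possibly empty, union of subintervals of $[0,1]$. Agent $i$ has a non-negative, additive and non-atomic valuation $v_i$ on pieces, with $v_i([0,1])=1$. Single points have no value, so we treat intervals as half-open.

\subsection{Preliminaries}

\begin{definition}[Local envy-freeness]
A partition of $[0,1]$ into pieces $A_1,\dots,A_n$ is a \emph{locally envy-free allocation} if $v_i(A_i)\ge v_i(A_h)$ whenever $i$ and $h$ are neighbors in $G$.
\end{definition}

\begin{definition}[Robertson--Webb queries \cite{RW98}]
The query $\eval_i(x,y)$ returns $v_i([x,y])$. For $0\le\tau\le v_i([x,1])$, the query $\cut_i(x,\tau)$ returns a point $y$ with $v_i([x,y])=\tau$.
\end{definition}

\paragraph{Terminology and subroutines:}
A \emph{cut} by agent $i$ splits off from a piece $X$ a part of prescribed value $\tau\le v_i(X)$. With $m-1$ cuts she can divide a piece into $m$ parts that she values equally. With $m-1$ cuts she can also \emph{trim} $m$ pieces, that is, reduce each of them to her value for the worst one. The parts removed are the \emph{trimmings}.

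It is enough to count cuts, by the following bookkeeping (also used in \cite{Pso26,Azi26}). Call $0$, $1$ and the answers to $\cut$ queries \emph{marks}. When an agent makes a new mark $y$, ask $\eval(0,y)$ of the other $n-1$ agents; her own value follows from the query she answered. All our intervals run between marks, so we always know every agent's value for every piece. To make a cut, add up the values of the intervals of $X$ from left to right. Either the sum equals $\tau$ at an endpoint, or it passes $\tau$ inside an interval, where one $\cut$ query finds the point. Thus \emph{a cut costs at most $n$ queries, at most one of them a $\cut$ query, and nothing else costs any.}

\section{Main Results}

Section~\ref{sec:tree} proves the main theorem of \cite[Theorem 2]{GHMR22} in the following explicit form.

\begin{theorem}\label{thm:tree}
For $n$ agents on any tree, a deterministic protocol finds a locally envy-free allocation of the whole cake with fewer than $n^{n+1}=n^{(1+o(1))n}$ Robertson--Webb queries.
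\end{theorem}

Section~\ref{sec:depth} adapts the argument to the \emph{depth} of a rooted tree, the largest distance from the root to a vertex.

\begin{theorem}\label{thm:depth}
For $n$ agents on a rooted tree of depth $d\ge1$, a deterministic protocol finds a locally envy-free allocation of the whole cake with at most $2(2n)^d$ $\cut$ queries and at most $(2n)^{d+1}$ queries in total.
\end{theorem}

\section{Local Envy-freeness on a \textsc{Tree}}\label{sec:tree}

For the induction we let an agent hold several bundles. A \emph{weighted tree} $H$ is a tree on some of the agents, with integer weights $m_i\ge1$ that sum to $n$.

\begin{definition}[Balanced division]
A \emph{balanced division} of a piece $R$ for $H$ is a partition of $R$ into pieces called \emph{bundles}, of which agent $i$ holds $m_i$, such that
\begin{equation}\label{eq:bal}
v_i(X)\ge v_i(Y)\quad\text{whenever $i$ holds $X$, and $i$ or a neighbor of $i$ holds $Y$.}
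\end{equation}
\end{definition}

In particular, each agent values her own bundles equally. When all weights are $1$, condition \eqref{eq:bal} is local envy-freeness.

\paragraph{Overview of \Peel:}
A leaf $\ell$ lends her weight to her neighbor $p$, and then takes her bundles from $p$ in several rounds. She keeps the last residue as well. Only $p$ could object to this, and we satisfy $p$ by the way we group the bundles of the different rounds.

\begin{center}
\fbox{\begin{minipage}{0.94\linewidth}
\textbf{Protocol} $\Peel(H,R)$

\smallskip
If $H$ has one agent, she cuts $R$ into $n$ bundles of equal value to her, and we return these. Otherwise, let $\ell$ be a leaf, $p$ her neighbor, and $m=m_\ell$. Form $H'$ by deleting $\ell$ and adding $m$ to the weight of $p$. Set $R_0=R$.
\begin{enumerate}
\item \texttt{Trimming.} In round $t=1,\dots,2m-1$, run $\Peel(H',R_{t-1})$. Agent $\ell$ takes her $m$ favorites among the bundles of $p$ and trims them. Let $R_t$ be the union of the trimmings. One of the $m$ resulting bundles that $p$ values least is called the \emph{light} bundle of the round.
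\item \texttt{Cutting.} Agent $\ell$ cuts $Z=R_{2m-1}$ into parts $Z_1,\dots,Z_m$ of equal value to her. Put $\rho=v_p(Z)$ and $c_j=\lceil m\,v_p(Z_j)/\rho\rceil$, with $c_j=0$ if $\rho=0$.
\item \texttt{Grouping.} Reserve $c_j$ rounds for each $j\in[m]$, using no round twice. In every round, number the bundles of each agent $i$ from $1$ to $m_i$, so that in a round reserved for $j$ the light bundle gets number $j$. Let $A_{i,j}$ be the union over all rounds of the $j$th bundles of $i$. Add $Z_j$ to $A_{\ell,j}$, and return the bundles $A_{i,j}$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{lemma}\label{lem:peel}
If $H$ has $k$ agents, then $\Peel(H,R)$ returns a balanced division of $R$ for $H$ using at most $C_k$ cuts, where $C_k+n=(2n-1)(2n-3)\cdots(2n-2k+1)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=1$ is immediate, as $C_1=n-1$. Let $k\ge2$.

\medskip\noindent\emph{Correctness:}
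There are enough rounds to reserve. This is clear if $\rho=0$, and otherwise
\[
\sum_{j=1}^m c_j<\sum_{j=1}^m\Bigl(\frac{m\,v_p(Z_j)}{\rho}+1\Bigr)=2m .
\]

Round $t$ yields a balanced division of $R_{t-1}\setminus R_t$ for $H$. Indeed, $\ell$ values her trimmed bundles equally, and at least as much as any bundle she left to $p$. Agent $p$ gave all $m_p+m$ bundles the same value $b_t$, so she values those of $\ell$ at most $b_t$. Every other comparison in \eqref{eq:bal} is inherited from $H'$. Moreover, $p$ values the $m$ bundles of $\ell$ at $mb_t-v_p(R_t)$ in total, and $R_t\supseteq Z$. Hence
\begin{equation}\label{eq:light}
v_p(\text{light bundle of round }t)\le b_t-\rho/m .
\end{equation}

By additivity, merging the rounds preserves \eqref{eq:bal}, whatever the numbering. Adding the parts $Z_j$ completes a partition of $R$, and for $\ell$ it raises each of her bundles by the same amount. Since $p$ is the only neighbor of $\ell$, it remains to check $p$. She values each of her own bundles at $\sum_t b_t$. The bundle $A_{\ell,j}$ contains at least $c_j$ light bundles, so \eqref{eq:light} and the choice of $c_j$ give
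\[
v_p(A_{\ell,j})\le\sum_t b_t-c_j\,\frac{\rho}{m}+v_p(Z_j)\le\sum_t b_t .
\]

\medskip\noindent\emph{Query complexity:}
Each round makes at most $C_{k-1}+m-1$ cuts, and Step 2 makes $m-1$. Since $m\le n$, the total is at most
\[
(2m-1)C_{k-1}+2m(m-1)\le(2m-1)(C_{k-1}+n)-n .
\]
The other $k-1$ agents have positive weights, so $2m-1\le 2n-2k+1$. The total is therefore at most $C_k$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:tree}:}
Run $\Peel(G,[0,1])$ with all weights equal to $1$. By Lemma~\ref{lem:peel}, the output is locally envy-free and takes fewer than $1\cdot3\cdots(2n-1)$ cuts. These $n$ factors have mean $n$, so their product is at most $n^n$. Each cut costs at most $n$ queries. \qed

\begin{example}
Let $m=3$, so that there are five rounds, and let $\rho>0$. If $p$ values $Z_1,Z_2,Z_3$ at $0.5\rho$, $0.4\rho$, $0.1\rho$, the three parts are grouped with two, two and one light bundles. If she values them at $\rho,0,0$, then $Z_1$ is grouped with three light bundles and the other parts need none. Thus $p$ never needs an advantage of $\rho$ over all three shares.
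\end{example}

\section{Polynomial Query Complexity for Shallow Trees}\label{sec:depth}

We now delete all the deepest leaves together. Their parents may disagree about the value of the residue, so we split it among the leaves according to who trimmed each point most often, relative to her weight.

\begin{lemma}\label{lem:depth}
Let $n\ge2$. For a rooted weighted tree $H$ of depth $e$, a balanced division of any piece $R$ can be found with at most $D_e=3n(2n)^e-2n$ cuts.
\end{lemma}

\begin{proof}
For $e=0$, the root makes $n-1\le D_0$ cuts. For $e\ge1$, let $L$ be the set of agents at depth $e$. Form $H'$ by deleting $L$ and adding the weight of each deleted agent to that of her parent. Set $R_0=R$ and run $2n$ rounds. In round $t$, divide $R_{t-1}$ for $H'$ by induction. Then each $\ell\in L$ in turn takes her $m_\ell$ favorites among her parent's remaining bundles and trims them. Let $W_\ell^t$ be the union of her trimmings, and let $R_t=\bigcup_{\ell\in L}W_\ell^t$. As in Lemma~\ref{lem:peel}, the round yields a balanced division of $R_{t-1}\setminus R_t$ for $H$.

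\medskip\noindent\emph{Correctness:}
A point of $R_{2n}$ was trimmed off in all $2n$ rounds. Since $\sum_{\ell\in L}m_\ell\le n$, some $\ell\in L$ trimmed it off in at least $2m_\ell$ rounds. Assign the point to the first such $\ell$. Points between consecutive marks are assigned alike, so this partitions $R_{2n}$ into pieces $Z^\ell$ without any query.

Fix $\ell\in L$ with parent $p$, and put $m=m_\ell$, $\rho=v_p(Z^\ell)$ and $w_t=v_p(Z^\ell\cap W_\ell^t)/m$. Each point of $Z^\ell$ lies in at least $2m$ of the sets $W_\ell^t$, so
\[
0\le w_t\le\rho/m\qquad\text{and}\qquad\sum_t w_t\ge2\rho .
\]
Let $b_t$ be the value to $p$ of each of her own bundles in round $t$. By averaging, she values the light bundle of $\ell$ in that round at most $b_t-v_p(W_\ell^t)/m\le b_t-w_t$.

Agent $\ell$ cuts $Z^\ell$ into parts $Z_1,\dots,Z_m$ of equal value to her. For $j=1,\dots,m$ in turn, reserve unused rounds one at a time until their values $w_t$ sum to at least $v_p(Z_j)$. Each index overshoots by at most $\rho/m$. When $j$ is reached, the unused rounds therefore have total at least $2\rho-(\rho-v_p(Z_j))-\rho=v_p(Z_j)$, so we never run out. Grouping as in Step 3 of \Peel\ now gives $v_p(A_{\ell,j})\le\sum_t b_t$.

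Do this separately for each $\ell\in L$. Only $\ell$ and her parent compare the bundles of $\ell$, so \eqref{eq:bal} follows as in Lemma~\ref{lem:peel}.

\medskip\noindent\emph{Query complexity:}
The agents in $L$ make at most $n$ cuts in each round and at most $n$ at the end. The total is at most $2n(D_{e-1}+n)+n=D_e-2n^2+3n$, which is at most $D_e$ because $n\ge2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:depth}:}
Apply the protocol of Lemma~\ref{lem:depth} to $G$ and $[0,1]$ with all weights equal to $1$. In the outermost call each agent of $L$ takes a single bundle, so nothing is trimmed and we stop after the first round. This takes at most $D_{d-1}\le2(2n)^d$ cuts, each costing at most $n$ queries. \qed

\section{Discussion and Future Directions}

Postponing the grouping of bundles until the residue has been cut reduces the theorem of \cite{GHMR22} to Lemma~\ref{lem:peel}. The same idea gives a direct answer to the question in \cite{GHMR22} about trees of constant depth. Every tree has a root for which the depth is at most $n/2$, so Theorem~\ref{thm:depth} also yields $n^{(1/2+o(1))n}$ queries on all trees. We close with two questions.
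\begin{enumerate}
\item Polynomially many queries suffice on a line, by \cite{Azi26}. Is there a proof of this as short as that of Lemma~\ref{lem:peel}?
\item Our induction needs a leaf. Is there a comparably simple bounded protocol for a cycle?
\end{enumerate}

\end{document}
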